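\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\uu}{U_{r,s}(\fg)}
\newcommand{\Uu}{U'_{r,s}(\widehat{\fg})}
\newcommand{\opa}{\mathsf{a}}
\newcommand{\opb}{\mathsf{b}}
\newcommand{\Ucup}{\mathord{\cup}}
\newcommand{\Ucap}{\mathord{\cap}}
\newcommand{\bs}{\boldsymbol{\sigma}}

\begin{document}

\title{Affine $R$-Matrices for All Fundamental Representations: Classical Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for the affine $R$-matrix of any two fundamental representations, not both of spin type, of a two-parameter quantum affine algebra of type $B$, $C$ or $D$. Together with the known answers in type $A$ and for two spin representations, this covers all pairs of fundamental representations in classical types. The affine $R$-matrix is obtained from finite ones by applying two commuting Poisson kernels of Al-Salam--Chihara polynomials, or one kernel when a spin representation is involved. The same formula holds for any two Kirillov--Reshetikhin modules attached to the first node. The tensor products in question have unbounded multiplicities, and the result appears to be new already for one-parameter algebras.
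\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}

Let $\fg$ be a simple Lie algebra, and let $M$, $N$ be simple finite-dimensional modules over its quantum affine algebra. The finite $R$-matrix $\sigma_{M,N}\colon M\otimes N\to N\otimes M$ commutes with the quantum group of finite type. The affine $R$-matrix
\[
 R_{M,N}(u/v)\colon\ M(u)\otimes N(v)\to N(v)\otimes M(u)
\]
commutes with the whole algebra and solves the Yang--Baxter equation with a spectral parameter. The problem of \emph{Yang--Baxterization} is to express the second operator through the first.

For the vector representation $V$ of a classical Lie algebra, $R_{V,V}(z)$ was found by Jimbo~\cite{Ji}. It is a linear combination of $\sigma_{V,V}^{\pm1}$ and the identity, see~\cite{Jo,GWX}. Martin and Tsymbaliuk obtained its two-parameter version in~\cite[Theorems~6.11--6.13]{MT1}. They later showed that the two-parameter theory is a bicharacter twist of the one-parameter theory~\cite{MT2}. The remaining difficulty therefore lies in the representations and not in the number of parameters.

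When $M\otimes N$ is multiplicity-free over the finite quantum group, one can compute the eigenvalues of $R_{M,N}(z)$. This handles the fundamental representations in types $A$ and $C$ and the symmetric traceless tensors in types $B$ and $D$~\cite{DGZ}, as well as pairs of spin representations~\cite{O}. Expansions in diagrams, rather than projectors, are known in type $A$ by Cramp\'e and Poulain d'Andecy~\cite{CPA}, and for the rational $R$-matrices of symmetric traceless tensors by Derkachov, Ferrando and Olivucci~\cite{DFO}.

In types $B$ and $D$, however, the $k$-th non-spin fundamental representation restricts to
\[
 W_k\simeq L(\varpi_k)\oplus L(\varpi_{k-2})\oplus L(\varpi_{k-4})\oplus\cdots ,
\]
and the multiplicities in $W_k\otimes W_l$ grow with $k$ and $l$. The case $k=l=2$ was computed by Chari and Pressley~\cite{CP} for Yangians, and by Parashar and Westbury~\cite{PW} for quantum affine algebras. The fusion construction of $W_k$ and $R$-matrices with one vector factor are studied in~\cite{DO}. Further individual cases with multiplicities are treated in~\cite{DM}. For general $k$ and $l$, the fusion procedure~\cite{KRS} presents the $R$-matrix as the restriction of a product of $kl$ noncommuting factors, and we know of no earlier closed evaluation of this product.

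In this paper we evaluate it. Our main result, Theorem~\ref{thm:main}, states that
\begin{equation}\label{eq:intro}
 R_{W_k,W_l}(z)=\bigl[K(x)\,\overline K(y)\,(1-\Omega)\,\bs\bigr]_{k,l}.
\end{equation}
Here $\bs$ is the collection of the finite $R$-matrices $\sigma_{W_a,W_b}$, and $x$, $y$ are explicit multiples of $z^{-1}$. The factors $K$, $\overline K$ and $\Omega$ are explicit series in commuting operators which do not depend on $z$. For $k=l=1$ this is the formula of~\cite{MT1}. The theorem holds in types $B$, $C$, $D$ for all non-spin fundamental representations, and also for all Kirillov--Reshetikhin modules of highest weights $k\varpi_1$ and $l\varpi_1$. Theorem~\ref{thm:spin} treats a spin representation paired with any non-spin fundamental one.

The proof has three steps. First, each residue of $R_{W_k,W_l}(z)$ is a value of a smaller $R$-matrix, flanked by two copies of the identity of some $W_m$. This gives a recursion resembling Zamolodchikov's recursion for conformal blocks~\cite{Z}. Second, differentiating the unitarity relation expresses the identity of $W_m$ as a completely factorized polynomial in two commuting operators. Third, that polynomial is a degenerate Al-Salam--Chihara polynomial, and so the Poisson kernel of this family satisfies the same recursion.

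\subsection{Outline}

\begin{itemize}
\item In Section~\ref{sec:notation}, we fix conventions and rewrite the $R$-matrix of~\cite{MT1} in terms of tangles.
\item In Section~\ref{sec:fund}, we recall the fusion construction and introduce the operators which enter~\eqref{eq:intro}.
\item In Section~\ref{sec:main}, we state and prove Theorem~\ref{thm:main}. The three steps above are Lemmas~\ref{lem:res}, \ref{lem:key} and~\ref{lem:kernel}.
\item In Section~\ref{sec:spin}, we treat spin representations. Remark~\ref{rem:scope} records what remains open.
\end{itemize}

\section{Notations and definitions}\label{sec:notation}

\subsection{Two-parameter quantum affine algebras}

From now on, $\fg$ has type $B_n$ $(n\ge3)$, $C_n$ $(n\ge2)$ or $D_n$ $(n\ge4)$. We take the algebraically closed field $\mathbb K\supset\mathbb C(r,s)$, the Hopf algebras $\uu$ and $\Uu$, and the Ringel form $\langle\cdot,\cdot\rangle$ from~\cite[Sections~2.1 and~6.1]{MT1}. All modules are finite-dimensional weight modules, and the central elements $\gamma,\gamma'$ act as $1$. The module $M(u)$ is the pullback of $M$ under $e_0\mapsto ue_0$, $f_0\mapsto u^{-1}f_0$. We write $\sigma_{M,N}$ for the braiding $\hat R_{MN}$ of~\cite[Theorem~4.1]{MT1}.

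The twist of~\cite[Section~3]{MT2} identifies this tensor category with the category of type~$1$ modules over the one-parameter algebra with parameter $(r/s)^{1/2}$ and generators $E_i$, $F_i$, $K_i$. Explicitly, put $\chi(\nu,\nu')=(rs)^{(\langle\nu,\nu'\rangle-\langle\nu',\nu\rangle)/4}$, and read $\alpha_0$ as minus the highest root. On vectors of weight $\nu$, one sets
\[
 e_i=\chi(\nu,\alpha_i)E_i,\qquad f_i=(r_is_i)^{-1/2}\chi(\nu,\alpha_i)F_i .
\]
Tensor products are identified through multiplication by $\chi(\nu,\nu')$ on $M[\nu]\otimes N[\nu']$. This equivalence respects weights, spectral parameters and finite $R$-matrices. It allows us to quote one-parameter results, such as the following one (see~\cite{K} and~\cite[Section~2.3]{DM}).

\begin{Proposition}\label{prop:standard}
For simple $\Uu$-modules $M$, $N$, there is a nonzero intertwiner $M(u)\otimes N(v)\to N(v)\otimes M(u)$ rational in $z=u/v$, and it is unique up to a scalar function. These intertwiners satisfy the Yang--Baxter equation. When normalized on the product of the highest weight vectors, the intertwiner is regular at $z=0$ and $z=\infty$, where it equals nonzero multiples of $\sigma_{M,N}$ and $\sigma_{N,M}^{-1}$, respectively.
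\end{Proposition}

\subsection{The vector representation and tangles}\label{ssec:tangles}

Define $q$, $\lambda$, $\xi$ by the table
\[
\begin{array}{c|ccc}
 & q&\lambda&\xi\\ \hline
 B_n& r/s& q^{2n}& q^{1-2n}\\
 C_n& (r/s)^{1/2}& -q^{2n+1}& q^{-2n-2}\\
 D_n& (r/s)^{1/2}& q^{2n-1}& q^{2-2n}
\end{array}
\]
We treat two families of modules at once: the \emph{column case} $p=-q$ and the \emph{row case} $p=q^{-1}$. In both cases, we set
\[
 Q=p^2,\qquad \zeta=p-p^{-1}=q^{-1}-q,\qquad [m]=\frac{p^m-p^{-m}}{\zeta},\qquad [m]!=[1]\cdots[m].
\]
As usual, $(a;Q)_m=\prod_{i=0}^{m-1}(1-aQ^i)$.

Let $V$ be the vector representation, with highest weight vector $v_1$, and put $\sigma=\sigma_{V,V}$. By~\cite[Proposition~3.9 and Lemmas~4.8--4.10]{MT1}, we have
$V\otimes V\simeq L(2\varepsilon_1)\oplus L(\varepsilon_1+\varepsilon_2)\oplus L(0)$, and $\sigma$ acts on the summands by $q^{-1}$, $-q$, $\lambda$. Let $\Ucup\colon\mathbb K\to V\otimes V$ be a nonzero $\uu$-homomorphism, and let $\Ucap\colon V\otimes V\to\mathbb K$ be the inverse bilinear form. Put $E=\Ucup\circ\Ucap$. Then
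\begin{equation}\label{eq:skein}
 \sigma\Ucup=\lambda\Ucup,\qquad \Ucap\sigma=\lambda\Ucap,\qquad \sigma-\sigma^{-1}=\zeta(1-E).
\end{equation}
Indeed, the eigenvalues give $\sigma-\sigma^{-1}=\zeta(1+cE)$ for some scalar $c$. The quarter-turn
\[
 X\mapsto(\Ucap\otimes1\otimes1)(1\otimes X\otimes1)(1\otimes1\otimes\Ucup)
\]
interchanges $1$ with $E$ and, by naturality of the braiding, $\sigma$ with $\sigma^{-1}$. Hence $c=-1$.

Thus $\sigma$, $\Ucup$, $\Ucap$ represent the Kauffman category of framed unoriented tangles modulo~\eqref{eq:skein}, see~\cite{T}. By~\eqref{eq:skein}, the operator $\hat R(z)$ displayed at the end of~\cite[Section~7]{MT1} equals $q^{-1}(z-1)(z-\xi)R(z)$, where
\begin{equation}\label{eq:R}
 R(z)=\sigma+\frac{\zeta z}{1-z}-\frac{\zeta z}{\xi-z}\,E .
\end{equation}
In particular, $R(u/v)\colon V(u)\otimes V(v)\to V(v)\otimes V(u)$ is a $\Uu$-homomorphism. Write $R_i(z)$ for this operator acting in positions $i,i+1$. It satisfies
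\begin{gather}
 R_1(z)R_2(zw)R_1(w)=R_2(w)R_1(zw)R_2(z),\label{eq:YB}\\
 R(z^{-1})R(z)=\rho(z):=\frac{(1-Qz)(1-Q^{-1}z)}{(1-z)^2}.\label{eq:unit}
\end{gather}
Moreover, \eqref{eq:skein} shows that the quarter-turn of $R(z)$ is $R(\xi/z)$.

In every case, either $\lambda=-p/\xi$ or $\lambda=p^{-1}/\xi$. By the \emph{generic setting} we mean the idempotent completion of the Kauffman category over $\mathbb Q(p,\xi)$, with $p$, $\xi$ independent and $\lambda$ given by the relevant one of these two formulas. The identities~\eqref{eq:YB} and~\eqref{eq:unit} hold there as well~\cite{Jo,IMO}. We use two more facts about this category. Its morphism spaces have bases of tangles in which every tangle has coordinates in $\mathbb Z[\lambda^{\pm1},\zeta^{\pm1}]$~\cite{Mo}. In the generic setting, the endomorphism algebra of $V^{\otimes k}$ is semisimple~\cite{W}, so each of its elements is a split epimorphism followed by a split monomorphism.

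\section{Fundamental representations}\label{sec:fund}

\subsection{Fusion}

In the column case, call $k\ge0$ \emph{admissible} if $k\le n-1$, $k\le n$, $k\le n-2$ in types $B_n$, $C_n$, $D_n$, respectively. In the row case and in the generic setting, every $k\ge0$ is admissible. For admissible $k$, we have
\begin{equation}\label{eq:nonres}
 \xi\ne Q^j\qquad\text{for } -k<j\le2 .
\end{equation}
All indices of the modules below are assumed admissible.

Define $\Phi_0=1$, $\Phi_1=1_V$, and
\begin{equation}\label{eq:Phi}
 \Phi_k=R_1(Q^{-1})R_2(Q^{-2})\cdots R_{k-1}(Q^{1-k})\,(\Phi_{k-1}\otimes1).
\end{equation}
This is the product of $R$-matrices which reverses the order of the factors in $V(u)\otimes V(uQ)\otimes\cdots\otimes V(uQ^{k-1})$. By~\eqref{eq:YB}, any reduced word for the longest permutation gives the same operator. Denote its image by $W_k(u)$, and write $\Phi_k=\iota_k\pi_k$, where $\pi_k\colon V^{\otimes k}\to W_k$ is surjective and $\iota_k$ is the inclusion. Since $\Phi_k$ can be written so as to begin or to end with $R_i(Q^{-1})$, and since $\rho(Q)=0$, we have
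\begin{equation}\label{eq:kill}
 R_i(Q)\,\iota_k=0,\qquad \pi_k\,R_i(Q)=0\qquad(1\le i<k).
\end{equation}

The following identification is well known. See~\cite{DO,AK,K} for the fusion construction and~\cite{C} for the restrictions to $\uu$. We put $\varpi_0=0$.

\begin{Proposition}\label{prop:ident}
Let $k\ge1$ be admissible.
\begin{enumerate}
\item[$(a)$] In the column case, $W_k$ is a $k$-th fundamental $\Uu$-module. It restricts to $\bigoplus_{0\le i\le k/2}L(\varpi_{k-2i})$ in types $B$, $D$, and to $L(\varpi_k)$ in type $C$.
\item[$(b)$] In the row case, $W_k$ is a Kirillov--Reshetikhin module of highest weight $k\varpi_1$. It restricts to $L(k\varpi_1)$ in types $B$, $D$, and to $\bigoplus_{0\le i\le k/2}L((k-2i)\varpi_1)$ in type $C$.
\end{enumerate}
\end{Proposition}

Let $z=u/v$. Denote by $G_{k,l}(z)$ the product of $kl$ operators $R(zQ^{i-j})$ which carries a cable of strands with parameters $(uQ^{k-1},\dots,u)$ past a cable with parameters $(vQ^{l-1},\dots,v)$. Let $G'_{k,l}(z)$ be the analogous product with both lists reversed. By~\eqref{eq:YB},
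\begin{equation}\label{eq:slide}
 G_{k,l}(z)(\Phi_k\otimes\Phi_l)=(\Phi_l\otimes\Phi_k)G'_{k,l}(z).
\end{equation}
Hence $G_{k,l}(z)$ restricts to an intertwiner
\[
 R_{k,l}(z)\colon\ W_k(u)\otimes W_l(v)\to W_l(v)\otimes W_k(u).
\]
It is regular at $0$ and $\infty$, and $R_{k,l}(0)$ is the finite $R$-matrix $\sigma_{k,l}:=\sigma_{W_k,W_l}$. By~\eqref{eq:unit},
\begin{equation}\label{eq:unitkl}
 R_{l,k}(z^{-1})R_{k,l}(z)=\prod_{i=0}^{k-1}\prod_{j=0}^{l-1}\rho(zQ^{i-j}).
\end{equation}
Thus $R_{k,l}(z)$ is nonzero, and it is the affine $R$-matrix of Proposition~\ref{prop:standard}.

For $k=a$, $l=b$ and $z=Q^{-a}$, both sides of~\eqref{eq:slide} equal $\Phi_{a+b}$. We can therefore define homomorphisms
\[
 \mu_{a,b}\colon W_a(u)\otimes W_b(uQ^a)\to W_{a+b}(u),\qquad
 \delta_{a,b}\colon W_{a+b}(u)\to W_a(uQ^b)\otimes W_b(u)
\]
by $\mu_{a,b}(\pi_a\otimes\pi_b)=\pi_{a+b}$ and $(\iota_a\otimes\iota_b)\delta_{a,b}=\iota_{a+b}$. The product $\mu$ is associative and surjective. The map $\delta$ is an inclusion of subspaces of $V^{\otimes(a+b)}$, so it is coassociative. By construction,
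\begin{equation}\label{eq:fuse}
 R_{a,b}(Q^{-a})=\delta_{b,a}\,\mu_{a,b}.
\end{equation}
We omit the subscripts of $\mu$ and $\delta$ when the source and target determine them.

\subsection{Commuting operators}

Define $\uu$-homomorphisms
\[
 t=\mu_{2,a}(\pi_2\Ucup\otimes1)\colon W_a\to W_{a+2},\qquad
 t^*=(\Ucap\iota_2\otimes1)\delta_{2,a}\colon W_{a+2}\to W_a .
\]

\begin{Lemma}\label{lem:central}
We have $\pi_3(\Ucup\otimes1)=\pi_3(1\otimes\Ucup)$ and $(\Ucap\otimes1)\iota_3=(1\otimes\Ucap)\iota_3$. Consequently, $t$ and $t^*$ do not depend on the pair of adjacent positions in which the cup or the cap is placed.
\end{Lemma}

\begin{proof}
Put $c=\zeta Q/(\xi-Q)$. By~\eqref{eq:kill} and~\eqref{eq:skein},
\[
 \pi_3\sigma_i=\pi_3(p+cE_i),\qquad \pi_3\sigma_i^{-1}=\pi_3\bigl(p^{-1}+(c+\zeta)E_i\bigr).
\]
Set $A=\pi_3(\Ucup\otimes1)$ and $B=\pi_3(1\otimes\Ucup)$. Applying $\pi_3$ to the isotopy $\sigma_2(\Ucup\otimes1)=\sigma_1^{-1}(1\otimes\Ucup)$ gives $pA+cB=p^{-1}B+(c+\zeta)A$, that is, $(p^{-1}-c)(A-B)=0$. As $\xi\ne Q^2$, we have $c\neq p^{-1}$. The second identity follows in the same way from $R_i(Q)\iota_3=0$.
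\end{proof}

Let $\mathcal M$ be the product of the spaces $\Hom(W_a\otimes W_b,W_c\otimes W_d)$ over all admissible $a,b,c,d$, and put
\[
 \eta=\frac{\zeta^2Q\xi}{(\xi-Q)^2}.
\]
We define eight operators on $\mathcal M$, discarding components with an inadmissible index:
\begin{equation}\label{eq:ops}
\begin{aligned}
 \opa_1X&=(\mu\otimes1)(1_V\otimes X)(\delta\otimes1),&\qquad \opb_1X&=\eta\,(t\otimes1)X(t^*\otimes1),\\
 \opa_2X&=(1\otimes\mu)(X\otimes1_V)(1\otimes\delta),& \opb_2X&=\eta\,(1\otimes t)X(1\otimes t^*),\\
 \opa_3X&=(\mu\otimes\mu)(1\otimes\Ucup\otimes1)X,& \opb_3X&=\eta\,(t\otimes t)X,\\
 \opa_4X&=X(1\otimes\Ucap\otimes1)(\delta\otimes\delta),& \opb_4X&=\eta\,X(t^*\otimes t^*).
\end{aligned}
\end{equation}
Think of $X$ as a diagram with four legs. Then $\opa_i$ joins two neighbouring legs by a new strand, while $\opb_i$ attaches a cup or a cap to each of these two legs. The eight operators commute pairwise, by associativity, coassociativity and Lemma~\ref{lem:central}. We set
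\[
 \Omega=\opb_1\opb_2=\opb_3\opb_4 .
\]
All these operators raise indices, so formal power series in them act on $\mathcal M$. Let $\bs\in\mathcal M$ be the sum of all $\sigma_{a,b}$. We write $[X]_{k,l}$ for the component of $X\in\mathcal M$ in $\Hom(W_k\otimes W_l,W_l\otimes W_k)$.

\section{$R$-matrices with a spectral parameter}\label{sec:main}

\subsection{Explicit $R$-matrices}

Define polynomials $P_m=P_m(a,b;x)$ by $P_0=1$, $P_1=a$, and
\begin{equation}\label{eq:ASC}
 P_{m+1}=aP_m-\beta_m(x)\,b\,P_{m-1},\qquad \beta_m(x)=-\zeta^{-2}(1-Q^m)(1-xQ^m).
\end{equation}
Up to rescaling, these are the Al-Salam--Chihara polynomials~\cite{AC} with opposite parameters. Consider their Poisson kernel
\begin{equation}\label{eq:K}
 K(x)=\sum_{m\ge0}K_m(x),\qquad
 K_m(x)=\frac{(-p)^m}{\beta_1(x)\cdots\beta_m(x)}\,P_m(\opa_1,\opb_1;x)\,P_m(\opa_2,\opb_2;x).
\end{equation}
Define $\overline K(y)=\sum_m\overline K_m(y)$ in the same way, replacing $p$ by $p^{-1}$ in the scalar coefficients of~\eqref{eq:ASC} and~\eqref{eq:K}, and replacing $(\opa_1,\opb_1)$, $(\opa_2,\opb_2)$ by $(\opa_3,\opb_3)$, $(\opa_4,\opb_4)$.

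\begin{Theorem}\label{thm:main}
Let $k$, $l$ be admissible, in either the column case or the row case. Put
\begin{equation}\label{eq:xy}
 x=Q^{-k}z^{-1},\qquad y=\xi Q^{l}z^{-1}.
\end{equation}
Then
\begin{equation}\label{eq:main}
 R_{k,l}(z)=\bigl[K(x)\,\overline K(y)\,(1-\Omega)\,\bs\bigr]_{k,l}.
\end{equation}
Equivalently, with $\sigma_{a,b}=0$ whenever $a<0$ or $b<0$,
\[
 R_{k,l}(z)=\sum_{i,j\ge0}K_i(x)\,\overline K_j(y)\,\bigl(\sigma_{k-i-j,\,l-i-j}-\Omega\,\sigma_{k-i-j-2,\,l-i-j-2}\bigr).
\]
\end{Theorem}

For $k=l=1$, this is~\eqref{eq:R}. For $l=2$, it reads
\[
 R_{k,2}(z)=\sigma_{k,2}+(K_1+\overline K_1)\,\sigma_{k-1,1}+(K_2+K_1\overline K_1+\overline K_2-\Omega)\,\sigma_{k-2,0}.
\]
If $W_2$ has no trivial summand, then $t=t^*=0$ and $P_m(\opa_i,\opb_i;x)=\opa_i^m$. We then obtain a trigonometric counterpart of the expansion in~\cite{DFO}.

\begin{Corollary}
In the column case of type $C$ and the row case of types $B$, $D$, we have
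\[
 R_{k,l}(z)=\sum_{i,j\ge0}
 \frac{p^{\,i-j}\,\zeta^{2i+2j}\,(\opa_1\opa_2)^i(\opa_3\opa_4)^j\,\sigma_{k-i-j,\,l-i-j}}
 {(Q;Q)_i\,(xQ;Q)_i\,(Q^{-1};Q^{-1})_j\,(yQ^{-1};Q^{-1})_j}.
\]
\end{Corollary}

\subsection{Proofs of explicit formulas}

Until the last step of the proof of Theorem~\ref{thm:main}, we work in the generic setting. There the sets $Q^{\mathbb Z}$ and $\xi Q^{\mathbb Z}$, which contain all poles of $R_{k,l}(z)$, are disjoint. The first lemma interchanges them.

\begin{Lemma}\label{lem:rot}
There is a linear bijection $\varrho$ of $\mathcal M$ such that $\varrho R_{k,l}(z)=R_{l,k}(\xi/z)$, and conjugation by $\varrho$ interchanges the sets $\{(\opa_1,\opb_1),(\opa_2,\opb_2)\}$ and $\{(\opa_3,\opb_3),(\opa_4,\opb_4)\}$.
\end{Lemma}

\begin{proof}
Since $\pi$ and $\iota$ split, each component of $\mathcal M$ consists of the morphisms $X=(\pi\otimes\pi)Y(\iota\otimes\iota)$, where $Y$ is a linear combination of tangles. Draw $Y$ in a disk with four bundles of endpoints. The morphism $X$ is determined by
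\[
 \widetilde X=(\iota\otimes\iota)X(\pi\otimes\pi),
\]
which is $Y$ with a box $\Phi$ attached to each bundle. A half-turn fixes $R(z)$. It also fixes $\Phi_k$, because it only changes the reduced word. Hence the quarter-turn of the disk, which moves each bundle to the next one, induces a bijection $\varrho$ of $\mathcal M$.

In terms of $Y$, the operator $\opa_i$ adds an arc between two neighbouring bundles. The operator $\eta^{-1}\opb_i$ adds a short arc inside each of these bundles, in a position that is irrelevant by Lemma~\ref{lem:central}. This proves the claim about conjugation.

The diagram $\widetilde{R_{k,l}(z)}$ is a grid formed by two cables, each carrying one box $\Phi$. By~\eqref{eq:YB}, each box may be placed at either end of its cable. Number the strands of a cable $0,1,\dots$ from left to right, as seen from the grid when facing the box. For any placement of the boxes, strand $i$ of the first cable crosses strand $j$ of the second with argument $zQ^{i-j}$. A quarter-turn interchanges the cables, preserves the numbering, and replaces this argument by $(\xi/z)Q^{j-i}$. The result is $\widetilde{R_{l,k}(\xi/z)}$.
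\end{proof}

In the notation~\eqref{eq:xy}, passing from $(k,l,z)$ to $(l,k,\xi/z)$ replaces $(x,y)$ by $(y^{-1},x^{-1})$.

\begin{Lemma}\label{lem:poles}
The poles of $R_{k,l}(z)$ are simple and lie among the points $x=Q^{-m}$ and $y=Q^m$ with $1\le m\le\min(k,l)$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:rot}, it suffices to consider poles in $Q^{\mathbb Z}$. The operator $R_{k,1}(z)$ is the restriction of $R_1(zQ^{k-1})\cdots R_k(z)$ to $W_k\otimes V$. At $z=Q^{i-k}$, only the factor $R_i$ is singular, and its residue is a scalar. If $i>1$, then its left neighbour is $R_{i-1}(Q)$. This operator commutes with $R_{i+1},\dots,R_k$ and kills $W_k\otimes V$ by~\eqref{eq:kill}. So the only possible pole in $Q^{\mathbb Z}$ is $z=Q^{1-k}$.

Likewise, $R_{1,l}(z)$ is the restriction of $R_l(z)\cdots R_1(zQ^{1-l})$ to $V\otimes W_l$. The residue coming from $R_i$ with $i<l$ is killed by $R_{i+1}(Q)$, which leaves only $z=1$.

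Finally, $R_{k,l}(z)$ is a restriction of the product of the operators $R_{k,1}(zQ^{-j})$, $0\le j<l$. It is also a restriction of the product of the operators $R_{1,l}(zQ^i)$, $0\le i<k$. The first description allows only simple poles at $z=Q^{m-k}$ with $1\le m\le l$, and the second forces $m\le k$.
\end{proof}

For $m\ge1$ and $X\in\mathcal M$, set
\[
 c_m=(-1)^m\zeta[m],\qquad
 \mathsf D_mX=(\mu\otimes\mu)(1_{W_m}\otimes X\otimes1_{W_m})(\delta\otimes\delta).
\]

\begin{Lemma}\label{lem:res}
For $1\le m\le\min(k,l)$, we have
\begin{equation}\label{eq:res}
 \lim_{x\to Q^{-m}}(1-xQ^m)R_{k,l}(z)=c_m\,\mathsf D_mR_{k-m,l-m}(Q^{-k}).
\end{equation}
\end{Lemma}

\begin{proof}
For fixed $m$, we first reduce to the case $k=l=m$, which is the identity
\begin{equation}\label{eq:regular}
 \lim_{z\to1}(1-z^{-1})R_{m,m}(z)=c_m\cdot1.
\end{equation}
Put $O=W_m(uQ^{k-m})$, $A=W_{k-m}(u)$, $C=W_{l-m}(vQ^m)$ and $O'=W_m(v)$. The maps $\delta$ embed $W_k(u)$ in $O\otimes A$ and $W_l(v)$ in $C\otimes O'$. Cutting the grid into four rectangles gives
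\begin{equation}\label{eq:four}
 (\delta\otimes\delta)R_{k,l}(z)=(1\otimes R_{O,O'}\otimes1)(R_{O,C}\otimes R_{A,O'})(1\otimes R_{A,C}\otimes1)(\delta\otimes\delta).
\end{equation}
Here $R_{O,O'}=R_{m,m}(x^{-1}Q^{-m})$. The other three factors are regular at $x=Q^{-m}$. At that point, $R_{A,C}=R_{k-m,l-m}(Q^{-k})$, while~\eqref{eq:fuse} gives $R_{O,C}=\delta\mu$ and $R_{A,O'}=\delta\mu$. Substituting~\eqref{eq:regular} and cancelling $\delta\otimes\delta$ on the left yields~\eqref{eq:res}.

We prove~\eqref{eq:regular} by induction on $m$. For $m=1$, it is clear from~\eqref{eq:R}. For $m>1$, write
\[
 (\delta_{1,m-1}\otimes1)R_{m,m}(z)=(1\otimes R_{m,m-1}(z))\bigl(R_{m,1}(zQ^{1-m})\otimes1\bigr)(1\otimes\delta_{1,m-1}).
\]
The operator $R_{m,m-1}(z)$ is regular at $z=1$ by Lemma~\ref{lem:poles}. Apply the case of~\eqref{eq:res} involving $\mathsf D_1$ to the factor $R_{m,1}$. This gives
\begin{equation}\label{eq:step}
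 (\delta_{1,m-1}\otimes1)\lim_{z\to1}(1-z^{-1})R_{m,m}(z)=-\zeta\,\bigl(1\otimes R_{m,m-1}(1)J\bigr)(\delta_{1,m-1}\otimes1),
\end{equation}
where $J=(\mu_{m-1,1}\otimes1)(1\otimes\delta_{1,m-1})=\mathsf D_{m-1}\sigma_{0,1}$. By the induction hypothesis, $(1-z)R_{m-1,m}(z^{-1})$ tends to $c_{m-1}J$ as $z\to1$. On the other hand, the product in~\eqref{eq:unitkl} telescopes to
\[
 R_{m,m-1}(z)R_{m-1,m}(z^{-1})=\frac{(1-zQ^m)(1-zQ^{1-m})}{(1-zQ)(1-z)}.
\]
Hence $c_{m-1}R_{m,m-1}(1)J=\zeta[m][m-1]$. The right-hand side of~\eqref{eq:step} is therefore $c_m(\delta_{1,m-1}\otimes1)$.
\end{proof}

Note that $\mathsf D_1=\opa_1\opa_2$. Lemmas~\ref{lem:rot}--\ref{lem:res} thus determine all poles and residues of $R_{m,1}(z)$. Since $R_{m,1}(0)=\sigma_{m,1}$, we obtain
\begin{equation}\label{eq:L}
 R_{m,1}(z)=\sigma_{m,1}+\frac{\zeta zQ^{m-1}}{1-zQ^{m-1}}\,\opa_1\opa_2\,\sigma_{m-1,0}-\frac{\zeta z}{\xi-z}\,\opa_3\opa_4\,\sigma_{m-1,0}.
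\end{equation}

In general, $\mu\delta$ is not a scalar, and $\mathsf D_m$ is not a multiple of $\mathsf D_1^m$. To compute $\mathsf D_m$, define polynomials $\phi_m=\phi_m(a,b)$ by
\[
 \phi_0=1,\qquad\phi_1=a,\qquad\phi_{m+1}=(a^2-[m]^2b)\,\phi_{m-1},
\]
and put
\[
 \mathsf V_m=\frac{\phi_m(\opa_1,\opb_1)\,\phi_m(\opa_2,\opb_2)}{([m]!)^2},\qquad
 \mathsf H_m=\frac{\phi_m(\opa_3,\opb_3)\,\phi_m(\opa_4,\opb_4)}{([m]!)^2}.
\]

\begin{Lemma}\label{lem:key}
For $m\geq1$, let $N_m$ be the composition $W_{m+1}\to V\otimes W_{m-1}\otimes V\to W_{m+1}$ of the iterated $\delta$ and the iterated $\mu$. Then
\begin{equation}\label{eq:key}
 [m][m+1]\cdot1_{W_{m+1}}=N_m-[m]^2\eta\,tt^* .
\end{equation}
Consequently, $\mathsf D_m=\mathsf V_m$ for all $m$.
\end{Lemma}

\begin{proof}
By~\eqref{eq:unitkl},
\[
 R_{1,m}(z^{-1})R_{m,1}(z)=\frac{(1-zQ^m)(1-zQ^{-1})}{(1-zQ^{m-1})(1-z)},
\]
and the same holds with the two factors in the opposite order. At $z=Q$, the right-hand side vanishes, and $R_{1,m}(Q^{-1})=\delta_{m,1}\mu_{1,m}$ by~\eqref{eq:fuse}. Since $\mu_{1,m}$ is surjective, $R_{m,1}(Q)\delta_{m,1}=0$.

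Now compose the displayed identity with $\delta_{m,1}$ on the right, and apply $z\,d/dz$ at $z=Q$. Denoting this derivative by a dot and cancelling $\delta_{m,1}$ on the left, we find
\[
 \mu_{1,m}\,\dot R_{m,1}(Q)\,\delta_{m,1}=-\frac{1-Q^{m+1}}{(1-Q^m)(1-Q)}=\frac{[m+1]}{\zeta[m]}.
\]
The term $\sigma_{m,1}$ of~\eqref{eq:L} disappears on differentiation. By~\eqref{eq:L} and Lemma~\ref{lem:central}, the left-hand side therefore equals
\[
 \frac{\zeta Q^m}{(1-Q^m)^2}\,N_m-\frac{\zeta Q\xi}{(\xi-Q)^2}\,tt^*=\frac{N_m}{\zeta[m]^2}-\frac{\eta}{\zeta}\,tt^*.
\]
This proves~\eqref{eq:key}.

Put $\mathsf L_mX=(\mu\otimes1)(1_{W_m}\otimes X)(\delta\otimes1)$, so that $\mathsf L_0=1$ and $\mathsf L_1=\opa_1$. Substituting~\eqref{eq:key} into the definition of $\mathsf L_{m+1}$ gives
\[
 [m][m+1]\,\mathsf L_{m+1}=\opa_1\mathsf L_{m-1}\opa_1-[m]^2\,\opb_1\mathsf L_{m-1}.
\]
By induction, $[m]!\,\mathsf L_m=\phi_m(\opa_1,\opb_1)$. In the same way, the operator $X\mapsto(1\otimes\mu)(X\otimes1_{W_m})(1\otimes\delta)$ equals $\phi_m(\opa_2,\opb_2)/[m]!$. The product of these two operators is $\mathsf D_m$.
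\end{proof}

We turn to the kernels. Poles and limits are understood term by term. Set
\[
 g(w)=\sum_{j\ge0}\frac{(Q;Q^2)_j}{(Q^2;Q^2)_j}\,w^j .
\]

\begin{Lemma}\label{lem:kernel}\quad
\begin{enumerate}
\item[$(a)$] The poles of $K(x)$ and $\overline K(y)$ are simple and lie at $x=Q^{-m}$ and $y=Q^m$, $m\ge1$. Moreover,
\begin{align*}
 \lim_{x\to Q^{-m}}(1-xQ^m)K(x)&=c_m\mathsf V_mK(Q^m),\\
 \lim_{y\to Q^{m}}(1-yQ^{-m})\overline K(y)&=-c_m\mathsf H_m\overline K(Q^{-m}).
\end{align*}
\item[$(b)$] We have $K(\infty)=g(\Omega)$, $\overline K(\infty)=g(Q\Omega)$, and $K(\infty)\overline K(\infty)(1-\Omega)=1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) We first show that $P_m(a,b;Q^{-m})=\phi_m(a,b)$. Both sides are homogeneous for $\deg a=1$, $\deg b=2$, so we may take $b=\zeta^2$. By~\eqref{eq:ASC}, the series $F(w)=\sum_iP_iw^i/(Q;Q)_i$ is the unique solution with constant term $1$ of
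\[
 (1-aw-w^2)F(w)=(1-xQw^2)F(Qw).
\]
Let $x=Q^{-m}$ and $a=p^j-p^{-j}$ with $j\in\{m-1,m-3,\dots,1-m\}$. The solution is then
\[
 F(w)=(p^{1-m}w;Q)_{(m-1+j)/2}\,(-p^{1-m}w;Q)_{(m-1-j)/2},
\]
which has degree $m-1$. So $P_m$ vanishes at these $m$ distinct values of $a$. They are the roots of $\phi_m$, and both polynomials are monic in $a$. This proves the claim.

Next, $\beta_m(Q^{-m})=0$ and $\beta_{m+j}(Q^{-m})=\beta_j(Q^m)$. Hence~\eqref{eq:ASC} gives
\[
 P_{m+j}(a,b;Q^{-m})=\phi_m(a,b)\,P_j(a,b;Q^m)\qquad(j\ge0).
\]
Finally, $\beta_j(Q^{-m})=p^{2j-m}[j][m-j]$ and $\beta_m(x)=\zeta^{-1}p^m[m](1-xQ^m)$. Therefore
\[
 \lim_{x\to Q^{-m}}\frac{(1-xQ^m)(-p)^m}{\beta_1(x)\cdots\beta_m(x)}=\frac{c_m}{([m]!)^2}.
\]
Together these identities show that $(1-xQ^m)K_{m+j}(x)$ tends to $c_m\mathsf V_mK_j(Q^m)$, while $K_0,\dots,K_{m-1}$ are regular at $Q^{-m}$. The formula for $\overline K$ follows, because $p\mapsto p^{-1}$ fixes $\phi_m$ and $[m]$ and changes the sign of $c_m$.

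(b) By~\eqref{eq:ASC}, the degree of $P_m$ in $x$ is at most $\lfloor m/2\rfloor$, and
$P_{2j}=(-b)^j\beta_1\beta_3\cdots\beta_{2j-1}+O(x^{j-1})$. Thus $K_{2j+1}(\infty)=0$, and
\[
 K_{2j}(\infty)=Q^j\Omega^j\lim_{x\to\infty}\prod_{i=1}^j\frac{\beta_{2i-1}(x)}{\beta_{2i}(x)}=\frac{(Q;Q^2)_j}{(Q^2;Q^2)_j}\,\Omega^j .
\]
Replacing $Q$ by $Q^{-1}$ multiplies this coefficient by $Q^j$. The $q$-binomial theorem gives $g(w)=(Qw;Q^2)_\infty/(w;Q^2)_\infty$, so that $g(w)g(Qw)=(1-w)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first prove~\eqref{eq:main} in the generic setting, by induction on $\min(k,l)$. If $\min(k,l)=0$, both sides are the identity. In general, both sides are rational in $z$ and regular at $z=\infty$, and by Lemma~\ref{lem:kernel}\,(b) both equal $\sigma_{k,l}$ at $z=0$. Their poles are simple and lie among the points listed in Lemma~\ref{lem:poles}. It remains to compare the residues.

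By Lemmas~\ref{lem:res} and~\ref{lem:key},
\[
 \lim_{x\to Q^{-m}}(1-xQ^m)R_{k,l}(z)=c_m\mathsf V_mR_{k-m,l-m}(Q^{-k}).
\]
At this pole, $y=\xi Q^{k+l-m}$. The variables~\eqref{eq:xy} attached to $R_{k-m,l-m}(Q^{-k})$ are $Q^m$ and the same $y$. By induction, the limit equals
\[
 \bigl[c_m\mathsf V_mK(Q^m)\,\overline K(y)\,(1-\Omega)\,\bs\bigr]_{k,l}.
\]
By Lemma~\ref{lem:kernel}\,(a), the right-hand side of~\eqref{eq:main} gives the same limit.

Applying $\varrho$ to the residue formula for $R_{l,k}$, we also get
\[
 \lim_{y\to Q^{m}}(1-yQ^{-m})R_{k,l}(z)=-c_m\mathsf H_mR_{k-m,l-m}(\xi Q^{l}).
\]
At this pole, $x=\xi^{-1}Q^{m-k-l}$. The variables attached to $R_{k-m,l-m}(\xi Q^l)$ are the same $x$ and $Q^{-m}$. The induction hypothesis and Lemma~\ref{lem:kernel}\,(a) again show that the residues agree. This proves the generic case.

We now specialize $p$ and $\xi$ to the values of Section~\ref{ssec:tangles}. It suffices to prove~\eqref{eq:main} after applying the injective map $X\mapsto\widetilde X=(\iota\otimes\iota)X(\pi\otimes\pi)$. The left-hand side becomes $G_{k,l}(z)(\Phi_k\otimes\Phi_l)$, and $\widetilde{\sigma}_{a,b}=G_{a,b}(0)(\Phi_a\otimes\Phi_b)$. In both the generic and the specialized settings, we have
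\[
 \iota_{a+b}\,\mu_{a,b}=G_{a,b}(Q^{-a})(\iota_a\otimes\iota_b),\qquad
 \delta_{b,a}\,\pi_{a+b}=(\pi_b\otimes\pi_a)G'_{a,b}(Q^{-a}).
\]
Hence $\widetilde{\opa_iX}$ and $\eta^{-1}\widetilde{\opb_iX}$ are built from $\widetilde X$, identity strands, cups, caps and operators $R(Q^{-j})$ with $0<j<\max(k,l)$, by the same expressions in both settings. So~\eqref{eq:main} becomes an identity between linear combinations of tangles. By~\eqref{eq:nonres}, its coefficients are regular at our values of $p$ and $\xi$, with $z$ still an indeterminate. Expanding in a basis of tangles, we see that the identity specializes.
\end{proof}

\begin{Remark}\label{rem:spec}
The last step does not require the two families of poles to stay apart, and in type $D$ they do collide. The same step specializes~\eqref{eq:key}. In the column case, it also specializes~\eqref{eq:regular}. Indeed, $\xi\ne Q^j$ for $|j|<m$, so the Laurent coefficients of $G_{m,m}(z)$ at $z=1$ are regular at our values of $p$ and $\xi$.
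\end{Remark}

\begin{Remark}
Formula~\eqref{eq:main} holds in any representation of the Kauffman category in which the denominators above do not vanish. This gives a convenient numerical check. Take $\dim V=1$, $\sigma=E=1$ and $\xi=-p$. For $p=z=2$, both sides equal $17/8$ when $k=l=2$, and $-65/16$ when $k=l=3$.
\end{Remark}

\section{Spin representations}\label{sec:spin}

\subsection{Explicit $R$-matrices}

In this section, $\fg$ has type $B_n$ or $D_n$, and $p=-q$. Let $S$ be the spin module in type $B_n$, and the sum of the two half-spin modules in type $D_n$. For a simple summand $S'$ of $S$ with highest weight $\varpi$, we have $S'\otimes V\simeq L(\varpi+\varepsilon_1)\oplus S''$ over $\uu$. Here $S''=S'$ in type $B_n$, and $S''$ is the other summand in type $D_n$. Choose a surjective $\uu$-homomorphism $\mu\colon S\otimes V\to S$ and an injective one $\delta\colon S\to V\otimes S$. Put
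\[
 Y_0=\delta\mu,\qquad Y_1=(1\otimes\mu)(\delta\otimes1).
\]
Skein relations of the following kind are known, cf.~\cite{MS}. We include a proof in order to fix the constants.

\begin{Lemma}\label{lem:spinskein}
After rescaling $\delta$ on the summands of $S$, we have
\[
 \sigma_{S,V}=Y_0-p^{-1}Y_1,\qquad \sigma_{V,S}^{-1}=Y_1-p^{-1}Y_0 .
\]
\end{Lemma}

With this normalization, set
\begin{equation}\label{eq:LS}
 \mathcal L(z)=\frac{\sigma_{S,V}+pz\,\sigma_{V,S}^{-1}}{1-z}=\sigma_{S,V}+\frac{\zeta z}{1-z}\,Y_1,
 \qquad\text{so that}\quad \mathcal L(Q^{-1})=\delta\mu .
\end{equation}
Each $S'$ extends to a fundamental $\Uu$-module, and the normalized $R$-matrix of $S'\otimes V$ has exactly one pole, which is simple~\cite[Section~3.4]{DO}. By Proposition~\ref{prop:standard}, it is proportional to $\sigma_{S',V}+cz\,\sigma_{V,S'}^{-1}$ for some $c\ne0$. We shift the spectral parameter of each $S'$ so that $c=p$. Then $\mathcal L(u/v)$ is the affine $R$-matrix of $S(u)\otimes V(v)$.

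By the Yang--Baxter equation, the product of the operators $\mathcal L(zQ^{-j})$, $0\le j<l$, restricts to the affine $R$-matrix
\[
 R_{S,l}(z)\colon\ S(u)\otimes W_l(v)\to W_l(v)\otimes S(u),\qquad z=u/v .
\]
Let $\mu^{(m)}\colon S\otimes V^{\otimes m}\to S$ and $\delta^{(m)}\colon S\to V^{\otimes m}\otimes S$ be the iterates of $\mu$ and $\delta$. On $S$, put $t=\mu^{(2)}(1\otimes\Ucup)$ and $t^*=(\Ucap\otimes1)\delta^{(2)}$. The first two lines of~\eqref{eq:ops} now define $\opa_1,\opb_1,\opa_2,\opb_2$ and $\Omega=\opb_1\opb_2$ on $\prod_{b,c}\Hom(S\otimes W_b,W_c\otimes S)$. We shall see below that these operators commute.

\begin{Theorem}\label{thm:spin}
For admissible $l$ and $x=Q^{-1}z^{-1}$, we have
\[
 R_{S,l}(z)=\sum_{i+2j\le l}\frac{(Q^{-1};Q^2)_j}{(Q^2;Q^2)_j}\,K_i(x)\,(Q\Omega)^j\,\sigma_{S,W_{l-i-2j}} .
\]
In other words, $R_{S,l}(z)$ is the component of index $l$ of $K(x)\,g(\Omega)^{-1}\sum_b\sigma_{S,W_b}$.
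\end{Theorem}

\subsection{Proofs of explicit formulas}

\begin{proof}[Proof of Lemma~\ref{lem:spinskein}]
Let $w\in S'$ be a highest weight vector. The singular vector $\delta(w)$ has a nonzero component $v_1\otimes w_1$, and $w_1$ spans $S''[\varpi-\varepsilon_1]$. The subspace $S''\otimes v_1$ generates $S''\otimes V$ under the $f_i$, so its image under $\mu$ contains $w$. Hence $\mu(w_1\otimes v_1)\ne0$. It follows that $Y_1(w\otimes v_1)\ne0$, whereas $Y_0(w\otimes v_1)=0$. So $Y_0$, $Y_1$ form a basis of $\Hom_{\uu}(S'\otimes V,V\otimes S')$. Write $\sigma_{S',V}=A_{S'}Y_0+B_{S'}Y_1$.

Naturality of the braiding gives
\[
 \sigma_{S,V}(\mu\otimes1)=(1\otimes\mu)(\sigma_{S,V}\otimes1)(1\otimes\sigma).
\]
Restrict this identity to $S''\otimes v_1\otimes v_1$. On this subspace, $1\otimes\sigma$ acts by $-p^{-1}$, and $\mu^{(2)}$ vanishes for weight reasons. We obtain $B_{S'}Z=-p^{-1}A_{S''}Z$, where $Z$ is the restriction of $(1\otimes\mu)(\delta\mu\otimes1)$. The left-hand side is nonzero, since $\mu(w_1\otimes v_1)\neq0$. Therefore $B_{S'}=-p^{-1}A_{S''}\ne0$ for every choice of $\delta$. Rescaling $\delta$ so that all $A_{S'}$ equal $1$ gives the first formula.

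Write $\sigma_{V,S'}^{-1}=A'_{S'}Y_0+B'_{S'}Y_1$. The same argument gives $B'_{S'}=-pA'_{S''}$. The operator $\sigma_{V,S}\sigma_{S,V}$ multiplies $w\otimes v_1$ by $(r/s)^{-(\varpi,\varepsilon_1)}=q^{-1}=-p^{-1}$. Comparison with the first formula gives $B'_{S'}=1$, and the second formula follows.
\end{proof}

The next lemma shows that $S$ can play the role of $W_k$ in the proof of Lemma~\ref{lem:res}.

\begin{Lemma}\label{lem:spinfuse}\quad
\begin{enumerate}
\item[$(a)$] We have $(1\otimes\delta)\mathcal L(z)=(R(z)\otimes1)\bigl(1\otimes\mathcal L(zQ^{-1})\bigr)(\delta\otimes1)$.
\item[$(b)$] For admissible $m$, there are maps $\mu_m\colon S\otimes W_m\to S$ and $\delta_m\colon S\to W_m\otimes S$ such that
\[
 \mu^{(m)}=\mu_m(1\otimes\pi_m),\qquad \delta^{(m)}=(\iota_m\otimes1)\delta_m,\qquad R_{S,m}(Q^{-1})=\delta_m\mu_m .
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The two sides agree at $z=0$ and $z=\infty$, by naturality of the braiding. Their difference has at most simple poles at the three distinct points $1$, $Q$, $\xi$. At $z=1$, both sides have principal part $\frac{\zeta}{1-z}(1\otimes\delta\mu)(\delta\otimes1)$, by~\eqref{eq:R} and~\eqref{eq:LS}.

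The residue at $z=Q$ factors through $(R(Q)\otimes1)\delta^{(2)}\otimes1$. The operator $R(Q)$ kills $W_2$, so its image lies in $L(2\varepsilon_1)$. Since $2\varepsilon_1$ is not a difference of two weights of $S$, there is no nonzero homomorphism $S\to L(2\varepsilon_1)\otimes S$. Hence this residue vanishes. The difference of the two sides thus has two zeros and at most one simple pole, so it is zero.

(b) Let $T_m\colon S\otimes V^{\otimes m}\to V^{\otimes m}\otimes S$ apply $\mathcal L(Q^{-1}),\dots,\mathcal L(Q^{-m})$ in this order. We claim that
\begin{equation}\label{eq:T}
 (\Phi_m\otimes1)T_m=\delta^{(m)}\mu^{(m)}.
\end{equation}
For $m=1$, this is~\eqref{eq:LS}. For $m>1$, by~\eqref{eq:Phi} and induction, the left-hand side equals
\[
 R_1(Q^{-1})\cdots R_{m-1}(Q^{1-m})\bigl(1\otimes\mathcal L(Q^{-m})\bigr)\bigl(\delta^{(m-1)}\mu^{(m-1)}\otimes1\bigr).
\]
Applying~(a) $m-1$ times turns this into $(1\otimes\delta^{(m-1)})\mathcal L(Q^{-1})(\mu^{(m-1)}\otimes1)=\delta^{(m)}\mu^{(m)}$.

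By the Yang--Baxter equation, the left-hand side of~\eqref{eq:T} is $(\iota_m\otimes1)R_{S,m}(Q^{-1})(1\otimes\pi_m)$. All three assertions follow, because $\mu^{(m)}$ is surjective and $\delta^{(m)}$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
The two forms of the statement agree by the $q$-binomial theorem. By Lemma~\ref{lem:spinfuse}\,(b), the maps $\mu_m$ and $\delta_m$ make $S$ a right module and a left comodule over the family $W_m$. Together with Lemma~\ref{lem:central}, this shows that $\opa_1,\opb_1,\opa_2,\opb_2$ commute. The operators $\mathsf D_m$ are defined as before. By Remark~\ref{rem:spec}, identity~\eqref{eq:key} is available, and it gives $\mathsf D_m=\mathsf V_m$ exactly as in Lemma~\ref{lem:key}.

By~\eqref{eq:LS}, the poles of $R_{S,l}(z)$ are simple and lie among the points $x=Q^{-m}$, $1\le m\le l$. By Lemma~\ref{lem:spinfuse}\,(a), the factorization~\eqref{eq:four} holds for $R_{S,l}(z)$ with
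\[
 O=W_m(uQ^{1-m}),\qquad A=S(uQ^{-m}),\qquad C=W_{l-m}(vQ^m),\qquad O'=W_m(v).
\]
Again $R_{O,O'}=R_{m,m}(x^{-1}Q^{-m})$, and the other three factors are regular at $x=Q^{-m}$. At that point, $R_{O,C}=\delta\mu$ by~\eqref{eq:fuse}, and $R_{A,O'}=\delta_m\mu_m$ by Lemma~\ref{lem:spinfuse}\,(b). Using~\eqref{eq:regular}, which holds here by Remark~\ref{rem:spec}, we obtain
\[
 \lim_{x\to Q^{-m}}(1-xQ^m)R_{S,l}(z)=c_m\mathsf V_mR_{S,l-m}(Q^{-m-1}).
\]
The variable $x$ attached to $R_{S,l-m}(Q^{-m-1})$ is $Q^m$. By induction on $l$ and Lemma~\ref{lem:kernel}\,(a), the two sides of the theorem have the same residues. Both are regular at $z=\infty$, and both equal $\sigma_{S,W_l}$ at $z=0$ by Lemma~\ref{lem:kernel}\,(b). Hence they coincide.
\end{proof}

\begin{Remark}\label{rem:scope}
Theorems~\ref{thm:main} and~\ref{thm:spin}, together with the twists of the formulas of~\cite{DGZ} in type $A$ and of~\cite{O} for two spin modules, cover every unordered pair of fundamental representations in classical types. Every simple module is a quotient of a tensor product of fundamental ones~\cite{AK,K}, so its $R$-matrices are induced by products of these operators and their inverses. We have not found a closed evaluation of such products for Kirillov--Reshetikhin modules of highest weight $m\varpi_k$ with $m,k\ge2$.
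\end{Remark}

\end{document}
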